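\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Hom}{Hom}

\title[Bounded cohomological rigidity]{Bounded cohomological rigidity of quasitoric manifolds over a product of simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quasitoric manifold over a product of simplices is the quotient of a product of odd dimensional spheres by a free linear torus action. Its integral cohomology ring does not determine it, even up to homotopy. We describe how two such manifolds can share a cohomology ring: every ring isomorphism is a composite of exchanges, each of which alters the action on a single sphere and keeps its equivariant Euler class. It follows that every ring isomorphism preserves the Pontrjagin classes. Finally, we show that the number of diffeomorphism types with a given cohomology ring is bounded by a constant depending only on the dimension.
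\end{abstract}

\maketitle

\section{Introduction}

The cohomology ring of a quasitoric manifold has a simple presentation, found by Davis and Januszkiewicz \cite{DJ}, and much of toric topology has been guided by the question of how much this ring knows. Masuda and Suh \cite{MS} asked whether it determines a toric manifold up to homeomorphism, and whether isomorphisms of cohomology rings preserve Pontrjagin classes \cite[Problems 1, 5 and 6]{MS}. The same questions are asked for quasitoric manifolds.

This paper starts from the work \cite{CMS} of Choi, Masuda and Suh on quasitoric manifolds over a product of simplices. The toric members of this family are the generalized Bott manifolds, and $\C P^2\#\C P^2$ is the simplest of the others. It is proved in \cite{CMS} that a member with the rational cohomology ring of a product of projective spaces is homeomorphic to a generalized Bott manifold. Rigidity was later established for two factors \cite{CMS2, CPS}, for the $3$-cube \cite{Ha} and for Bott manifolds \cite{CHJ}. The invariance of Pontrjagin classes was proved for Bott manifolds in \cite{CMM}; see also \cite{Ch}. When no factor is an interval, Wiemeler \cite{Wi} showed that the ring together with the first Pontrjagin class leaves finitely many diffeomorphism types. On the other hand, Fu, Gong, Ivanov and Li \cite{FGIL} recently found quasitoric manifolds over the $n$-cube, for each $n\ge4$, which have isomorphic cohomology rings and are not homotopy equivalent.

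We show what survives, for all quasitoric manifolds over all products of simplices. Any two of them with the same cohomology ring are connected by a sequence of \emph{exchanges}, each of which changes the torus action on one sphere (Theorem~\ref{thm:exchange}). The counterexamples of \cite{FGIL} differ by one exchange, so their mechanism, extended to spheres of any odd dimension, is the only one. We deduce that every cohomology ring isomorphism preserves the total Pontrjagin class (Theorem~\ref{thm:pont}). It turns out that the remaining ambiguity is uniformly bounded. There is a number $N(n)$ such that any ring is the cohomology ring of at most $N(n)$ such $2n$-manifolds up to diffeomorphism, and such that the ring automorphisms induced by diffeomorphisms have index at most $N(n)$ (Theorem~\ref{thm:bound}). We do not decide which exchanges are induced by diffeomorphisms, and we do not treat other polytopes.

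For Bott manifolds, exchanges are the operations used in \cite{Ch, CMM}, and the finiteness argument at the end is a quantitative form of one due to Sullivan \cite{Su}. The main difficulty here is that a non-toric manifold need not fibre at all. We deal with it by studying which combinations of the defining relations split into linear factors. At two points this comes down to the rational points of an elliptic curve.

The paper is arranged as follows. In Section 2 we translate the problem into algebra and show that an exchange preserves Pontrjagin classes. Section 3 introduces faces, and Section 4 studies split forms on faces of rank two and three. Sections 5 and 6 treat simplices of dimension at least two and intervals respectively. We prove the invariance of Pontrjagin classes in Section 7 and the bound in Section 8.

\section{General facts}

Cohomology has integer coefficients, and ring isomorphisms preserve degrees. Let $L$ be a free abelian group of rank $m$. Let $S$ be its symmetric algebra, graded so that $L$ has degree one. We view elements of $S\otimes\Q$ as functions on $L^*\otimes\Q$. A form is \emph{split} if it is a non-zero product of rational linear forms.

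\begin{definition}
A \emph{system} in $L$ is a family $X=(\D_1,\dots,\D_m)$ of multisets in $L$, called \emph{packets}, of sizes $k_i\ge2$, such that every transversal is a basis of $L$. We disregard the signs of the elements and the order of the packets, and we set
\[
f_i=\prod_{D\in\D_i}D,\qquad I(X)=(f_1,\dots,f_m),\qquad p(X)=\prod_i\prod_{D\in\D_i}(1+D^2).
\]
\end{definition}

The elements of $\D_i$ are characters of the torus $K=\Hom(L,S^1)$, so they define a linear action on $S^{2k_i-1}$. The action on $Z=\prod S^{2k_i-1}$ is free, and $M(X)=Z/K$ is a quasitoric manifold over $\prod\Delta^{k_i-1}$. Every quasitoric manifold over a product of simplices arises in this way \cite[Section 4]{CMS}, and we give it the smooth structure of the quotient. By \cite[Section 7]{CMS} and \cite[Corollary 6.8]{DJ},
\begin{equation}\label{eq:ring}
H^2(M(X))=L,\qquad H^*(M(X))=S/I(X),\qquad p(M(X))=p(X).
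\end{equation}
The only common zero of the $f_i$ over any field is the origin, so they form a regular sequence. An isomorphism of cohomology rings amounts to two systems in one lattice with the same ideal.

A transversal $x_1,\dots,x_m$ is called a \emph{vertex}, and $c_1,\dots,c_m$ denotes its dual basis. Every $D\in\D_i$ satisfies $D(c_i)=\pm1$, and $f_j(c_i)=\pm\delta_{ij}$.

\begin{lemma}\label{lem:system}
If $m$ split forms of degree at least two generate $I(X)$, then their integral linear factors form a system.
\end{lemma}

\begin{proof}
If a transversal were dependent modulo a prime $\ell$, the $m$ forms would have a non-zero common zero over $\Z/\ell$.
\end{proof}

We say that two systems differ by an \emph{exchange} if they have the same ideal and agree except for one packet. If $J$ is the ideal generated by the products of the other packets, this means that the two remaining products agree up to sign in $S/J$. Geometrically, $S/J$ is the equivariant cohomology of the product of the other spheres, and the two products are Euler classes. By Lemma~\ref{lem:system}, replacing $f_i$ with any split form of the same degree congruent to $\pm f_i$ modulo $J$ is an exchange.

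\begin{example}
If $uv\in J$, a packet $\{z,z+u+v\}$ can be exchanged for $\{z+u,z+v\}$. The examples of \cite{FGIL} are of this kind.
\end{example}

\begin{lemma}\label{lem:pont}
If $X$ and $X'$ differ by an exchange, then $p(X)=p(X')$ in $S/I(X)$.
\end{lemma}

\begin{proof}
Let $\D$ and $\D'$ be the exchanged packets. Since $S/I(X)$ is torsion free, it suffices to show that $\sum_\D D^{2e}=\sum_{\D'}D^{2e}$ in $(S/J)\otimes\Q$ for all $e$. This ring is a complete intersection of dimension one. Its zero set is the union of the lines $\Q c$, where $c\in L^*$ is primitive and killed by a transversal of the other packets. Every element of $\D\cup\D'$ is $\pm1$ at each such $c$. So a fixed $x\in\D$ is not a zero divisor, and it is enough to check the identity in the local ring at each $c$ of the affine scheme $x=1$.

Take as coordinates the linear forms vanishing at $c$. Locally, each generator of $J$ is a unit times the product of those of its factors which vanish at $c$. Hence the local ring is graded. The elements of $\D$ and $\D'$ become $\pm(1+\nu_r)$ and $\pm(1+\nu'_r)$, with $\nu_r$ and $\nu'_r$ of degree one, and $\prod(1+\nu_r)=\prod(1+\nu'_r)$. Thus the $\nu_r$ and the $\nu'_r$ have the same elementary symmetric functions, and $\sum(1+\nu_r)^{2e}=\sum(1+\nu'_r)^{2e}$.
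\end{proof}

\section{Faces}

Let $C$ be a set of packets. A \emph{face} on $C$ is the sublattice of $L^*$ spanned by the $c_i$, $i\in C$, at some vertex. In other words, it is the common kernel of a transversal of the other packets. The packets in $C$ restrict to a system on the face, and the other products vanish there. A face of rank two is called a \emph{plane}.

At a vertex we draw an arrow $i\to j$, for $i\ne j$, if some element of $\D_j$ is non-zero at $c_i$. We call $C$ \emph{closed} if its packets span a space of dimension $|C|$. This is equivalent to no arrow entering $C$, at one vertex or at all of them. A closed set is a system in its own span. A packet is \emph{pure} if it is closed, that is, if its elements agree up to sign. A system is \emph{irreducible} if it has no non-empty proper closed set, that is, if its graph is strongly connected.

A \emph{bottom} is a minimal non-empty closed set. A \emph{top} is a minimal non-empty set $F$ with closed complement. There is only one face $\Lambda$ on a top $F$, and the system on it is irreducible. The products outside $F$ are $\Lambda$-\emph{invariant}, by which we mean that they are polynomials in the linear forms vanishing on $\Lambda$. The factors of a split $\Lambda$-invariant form vanish on $\Lambda$.

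The next lemma is well known; compare \cite[Lemma 5.1]{CMS} and \cite{CPS}.

\begin{lemma}\label{lem:plane}
If neither packet of a system of rank two is pure, then there is a basis $u,v$ such that one packet consists of copies of $u+v$ and $u-v$, and the other of copies of $u$ and $v$.
\end{lemma}

\begin{proof}
The elements are $x_1+ax_2$ and $x_2+bx_1$, and $1-ab=\pm1$. So $ab=2$ whenever $ab\ne0$. Up to signs and order, the packets consist of $x_1,x_1+2x_2$ and of $x_2,x_1+x_2$.
\end{proof}

We call such a plane \emph{exotic}. These are exactly the irreducible planes.

\begin{lemma}\label{lem:path}
\begin{enumerate}
\item Let $E$ be a linear form. Suppose that at some vertex $E(c_w)\ne0$ for some $w$ which can be reached from $C$. Then at some vertex $E(c_i)\ne0$ for some $i\in C$.
\item In an irreducible system, every non-zero proper irreducible face lies in an irreducible face of rank one more. In particular, if the rank is at least two, every packet lies on an exotic plane.
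\end{enumerate}
\end{lemma}

\begin{proof}
(1) Among all vertices, choose a shortest path $w_0\to\dots\to w_r$ with $w_0\in C$ and $E(c_{w_r})\ne0$. Suppose that $r\ge1$. Choose $D\in\D_{w_r}$ non-zero at $c_{w_{r-1}}$, and replace $x_{w_r}$ by $D$. For $w\ne w_r$ this replaces $c_w$ by $c_w-D(c_w)D(c_{w_r})c_{w_r}$. By minimality $E(c_{w_{r-1}})=0$, and $D(c_{w_s})=0$ for $s<r-1$. So the path up to $w_{r-1}$ survives, and $E$ is non-zero at the new $c_{w_{r-1}}$. This is a contradiction.

(2) Let $\Phi$ be the given face, on $C$. Among the vertices defining $\Phi$, choose a shortest path $w_0\to\dots\to w_r\to w$ with $w_0,w\in C$, with $r\ge1$, and with $w_1,\dots,w_r\notin C$. If $r\ge2$, make the same replacement, with $E\in\D_w$. The form $D$ vanishes on $\Phi$ by minimality, so $\Phi$ remains a face and the path becomes shorter. Hence $r=1$, and the face on $C\cup\{w_1\}$ is irreducible.
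\end{proof}

\section{Split forms in rank two and three}

In this section all packets have the same size $k$.

\begin{lemma}\label{lem:curves}
Up to order, the only rational solution of $x+y+z=-1$, $xyz=1$ is $(1,-1,-1)$, and the only rational solution of $x+y+z=2$, $xyz=4$ is $(4,-1,-1)$.
\end{lemma}

\begin{proof}
Put $y=\eta/\xi$, and put $x=-1/\xi$ or $x=-4/\xi$ respectively. We obtain the curves
\[
\eta^2+\xi\eta-\eta=\xi^3,\qquad \eta^2-2\xi\eta-4\eta=\xi^3 .
\]
These are the curves 14A4 and 20A1 of \cite[Table 1]{Cr}. Each has rank zero and exactly six rational points. Three of the points have $\xi=0$ or $\infty$, and the other three are the listed solutions.
\end{proof}

\begin{lemma}\label{lem:pencil}
Suppose that $\alpha f_1+\beta f_2$ is split on a plane and that $\alpha\beta\ne0$.
\begin{enumerate}
\item If both packets are pure, then $k=2$.
\item If the plane is exotic, then either $k=2$, or $k=4$ and each of $u,v,u+v,u-v$ occurs twice. In both cases $\alpha f_1+\beta f_2$ has $k$ distinct roots.
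\end{enumerate}
In particular, no non-zero combination of $f_1$ and $f_2$ on an exotic plane is a multiple of a $k$-th power.
\end{lemma}

\begin{proof}
(1) The form $\alpha x^k+\beta y^k$ has at most two real roots, and they are simple.

(2) Write $f_1=(u+v)^a(u-v)^{a'}$ and $f_2=u^bv^{b'}$, and put $t=v/u$. The zeros and poles of $\rho=f_1/f_2$ cut $\R P^1$ into four arcs. The critical points of $\rho$ on these arcs are the real roots of $bt^2-(a-a')t+b'$. The equation $\rho=-\beta/\alpha$ has $k$ real solutions, counted with multiplicity, so $k\le6$ by Rolle's theorem. Then
\[
(a-a')^2\le(k-2)^2<4(k-1)\le4bb',
\]
so there are no real critical points. Thus $k\le4$ and the solutions are simple. If $k=4$, then $\rho$ has the same sign on all four arcs, so all exponents are even. If $k=3$, we may assume that $a=b=2$, and the equation is
\[
t^3+t^2-(1+\beta/\alpha)t-1=0.
\]
By Lemma~\ref{lem:curves} its roots are $1,-1,-1$, which gives $\beta=0$.
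\end{proof}

\begin{lemma}\label{lem:normal}
Let $\D_i,\D_j,\D_l$ be an irreducible system of rank three, and suppose that the plane $t=0$ is exotic for some $t\in\D_l$. After possibly interchanging $i$ and $j$, there are rational coordinates $u,v,t$ with the following properties.
\begin{enumerate}
\item Up to non-zero factors, $\D_i$ contains $u+v$ and $u-v$, and $\D_j$ contains $u$ and $v-t$.
\item Every element of $\D_l$ is one of $t$, $t-2v$, $t+u-v$, $t-u-v$, and not all of them are $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the affine plane $t=1$ the packets $\D_i$ and $\D_j$ give lines in four directions. Call the intersection of an $i$-line and a $j$-line a \emph{base point}. The elements of $\D_l$ are $\pm1$ at all base points, and one of them is not constant because $\D_l$ is not pure.

Since $\{i,j\}$ is not closed, we can choose one line in each direction so that the four are not concurrent. We may take them to be $u=\pm v$, $u=c$ and $v=d$, with base points $(c,\pm c)$ and $(\pm d,d)$. Suppose that $cd(c^2-d^2)\ne0$. Then these are four distinct points, and the line through any two is perpendicular to the line through the other two. So no non-constant affine function takes only two values on them, a contradiction.

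Hence three of the four lines are concurrent. By the symmetries of the four directions and a rescaling, we may assume that $c=0$ and $d=1$. The functions in (2) are, up to sign, all the affine functions equal to $\pm1$ at $(0,0)$ and $(\pm1,1)$.
\end{proof}

\begin{lemma}\label{lem:three}
In the situation of Lemma~\ref{lem:normal}, suppose that $h=\alpha f_i+\beta f_j+\gamma f_l$ is split and that $\alpha\beta\ne0$. Then $k=2$, $\gamma\ne0$, and both planes on $\{i,j\}$ are exotic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pencil}, $k$ is $2$ or $4$. The substitution $u\mapsto-u$ interchanges $t+u-v$ and $t-u-v$.

{\it Case 1.} The case where $k=2$. We may write $h=\alpha(u^2-v^2)+\beta u(v-t)+\gamma f_l$, and its determinant vanishes. If $f_l=t(t-2v)$, this says $(\alpha+\gamma)(\beta^2-4\alpha\gamma)=0$. So $\gamma\ne0$, and the plane $t=2v$ is visibly exotic. If $f_l=t(t+u-v)$, it says
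\[
\alpha\beta^2-\beta\gamma^2-4\alpha^2\gamma=2\alpha\beta\gamma.
\]
Then $\gamma\ne0$, and the numbers $\beta/\gamma$, $-\gamma/\alpha$, $-4\alpha/\beta$ have sum $2$ and product $4$. By Lemma~\ref{lem:curves} the last one is $4$ or $-1$. So the discriminant $\beta^2+4\alpha^2$ of $h|_{t=0}$ is $5$ times a non-zero square, and $h$ is not split.

{\it Case 2.} The case where $k=4$ and $\gamma\ne0$. By Lemma~\ref{lem:pencil}, on every exotic plane both products are constant multiples of squares. We claim that at some vertex all three planes have this property. If $t+u-v\in\D_l$, the three planes at the vertex $(u+v,v-t,t)$ are exotic. Otherwise we may assume that $\D_l$ consists of copies of $t$ and $t-2v$, and we take the vertex $(u+v,u,t)$. The planes $t=0$ and $u+v=0$ are exotic, so $f_l=\pm t^2(t-2v)^2$. On the plane $u=0$, either $\D_i$ is pure or the plane is exotic. This proves the claim.

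On each of the three planes $h$ has a real root, so its two terms have opposite signs. Thus $h(c_i)$, $h(c_j)$ and $h(c_l)$ have pairwise opposite signs, which is absurd.

{\it Case 3.} The case where $k=4$ and $\gamma=0$. In the affine plane $t=1$, the form $h$ defines four distinct lines, none parallel to an $i$-line or a $j$-line. On each of them $\alpha f_i=-\beta f_j$. One of them, $\ell$, passes through the origin $O$. Since $f_i$ vanishes to order at least two at $O$, restriction to $\ell$ shows that $f_j$ does too. So a second line $\ell'$ of $h$ passes through $O$.

The zeros of $f_i$ and $f_j$ on $\ell$ and $\ell'$ are base points. By Lemma~\ref{lem:normal}(2), all base points lie on two parallel lines having one of the four directions. Hence each of $\ell,\ell'$ contains just one base point other than $O$, namely its intersection $P$ or $P'$ with the $j$-line $v=1$. An $i$-line through $P$ misses $O$, so it meets $\ell'$ at $P'$. It is therefore the line $v=1$, a contradiction.
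\end{proof}

\section{Packets of size at least three}

In this section all packets have the same size $k\ge3$.

\begin{lemma}\label{lem:single}
In an irreducible system of rank at least three, a split form $h=\sum\lambda_if_i$ has only one non-zero coefficient.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:path}(2) and \ref{lem:three}, no exotic plane has both of its coefficients non-zero. Suppose that $\lambda_i\lambda_j\ne0$. By Lemma~\ref{lem:pencil}(1), exactly one of $\D_i,\D_j$ is pure on each plane on $\{i,j\}$. By Lemma~\ref{lem:path}(1), both possibilities occur. Change the defining transversal one element at a time. We find a face on some $\{i,j,l\}$ and $W,W'\in\D_l$ such that $\D_i$ is pure on $W=0$ and $\D_j$ is pure on $W'=0$. We work on this face.

The packet $\D_i$ spans a two-dimensional space $U_i$ containing $W$, and $\D_j$ spans a different one $U_j$ containing $W'$. Some $E\in\D_j$ is not in the span of $W$ and $W'$, because $\D_j$ is not pure on $W=0$. Also $E\notin U_i$. Hence the plane $E=0$ is exotic, and $\lambda_l=0$.

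Choose coordinates with $U_i=\langle x,z\rangle$ and $U_j=\langle y,z\rangle$. Then $h=\lambda_if_i(x,z)+\lambda_jf_j(y,z)$ depends on both $x$ and $y$. Its restriction to $z=0$ is $\alpha x^k+\beta y^k$. This is non-zero, since $z$ cannot divide both $f_i$ and $f_j$. It is split, so we may assume that $\alpha=0$. But then no linear factor of $h$ involves $x$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $F$ be a top with face $\Lambda$, where $|F|\ge2$, and let $i\in F$. If $\lambda\ne0$, $g$ is $\Lambda$-invariant and $\lambda f_i+g$ is split, then $g=0$.
\end{lemma}

\begin{proof}
Let $H$ be the kernel of a factor of $\lambda f_i+g$. It does not contain $\Lambda$. On $H$ we have $\lambda f_i=-g$, so $f_i|_H$ is invariant under $H\cap\Lambda$. If $f_i|_H\ne0$, every element of $\D_i$ vanishes on $H\cap\Lambda$. Then $\D_i$ is pure on $\Lambda$, contrary to irreducibility. So $g$ vanishes on $H$, and hence everywhere.
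\end{proof}

\begin{proposition}\label{prop:big}
Let $X$ and $X'$ be systems in $L$ whose products span the same subgroup of $S$, and write $f'_a=\sum\lambda_{ai}f_i$. Then some $\lambda_{ai}$ is $\pm1$. If $X$ is irreducible of rank at least two, then $X=X'$.
\end{proposition}

\begin{proof}
Let $F$ be a top of $X$ with face $\Lambda$, and let $R$ be the set of $a$ with $f'_a|_\Lambda\ne0$. The other $f'_a$ are $\Lambda$-invariant. If $|F|\ge3$, Lemmas~\ref{lem:single} and \ref{lem:lift} show that each $f'_a$ with $a\in R$ is a multiple of some $f_i$, hence equal to $\pm f_i$.

Assume that $|F|\le2$. Let $\Phi$ be a face of $X'$ on $R$; it contains $\Lambda$. Let $B$ be a bottom of the system on $\Phi$. We claim that the forms $f'_a|_\Lambda$, $a\in B$, span the same rational space as the $f_i|_\Lambda$, $i\in F$. This is clear if $|F|=1$. If $|F|=2$ and the claim fails, they are multiples of one binary form. Their common zero set is a linear subspace because $B$ is closed. So this binary form is a multiple of a $k$-th power, contrary to Lemma~\ref{lem:pencil}.

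Suppose that $b\in R\setminus B$. By the claim there is a rational combination $g$ of the $f'_a$, $a\in B$, such that $f'_b-g$ is $\Lambda$-invariant. Let $c$ be the dual vector of $b$ at a vertex of $\Phi$; the packets in $B$ vanish at $c$. Choose $v\in\Lambda$ with $f'_b(v)\ne0$. Then
\[
f'_b(sc+tv)=s^kf'_b(c)+t^kf'_b(v)
\]
is not split, a contradiction. So $B=R$, and the system on $\Phi$ is irreducible.

Suppose that $\Phi\ne\Lambda$. Then some $f_i$ with $i\notin F$ is non-zero on $\Phi$. It is a split combination of the $f'_a|_\Phi$, $a\in R$, with at least two non-zero coefficients because it vanishes on $\Lambda$. Lemma~\ref{lem:single} gives $|R|=2$. So $\Lambda$ has rank one and $f_i|_\Phi$ is a multiple of a $k$-th power, contrary to Lemma~\ref{lem:pencil}.

Thus $\Phi=\Lambda$ and $|R|=|F|$. If $|F|=1$, a column of the unimodular matrix $(\lambda_{ai})$ has a single non-zero entry, which must be $\pm1$. If $|F|=2$, then $R$ is exotic on $\Lambda$, so each $f'_a|_\Lambda$, $a\in R$, has just two distinct roots. By Lemma~\ref{lem:pencil}(2) it is a multiple of one $f_i|_\Lambda$, and Lemma~\ref{lem:lift} gives $f'_a=\pm f_i$.

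The last statement is the case where $F$ consists of all the packets.
\end{proof}

\section{Packets of size two}

A packet of size two is called a \emph{pair}. The first assertion of Proposition~\ref{prop:big} can fail for pairs, so we need to know more about split quadratic forms.

The \emph{index} of a non-pure pair is the index of the subgroup it generates in the saturation of that subgroup. It divides the determinant of the pair on any plane. So a pair lying on an exotic plane has index $1$ or $2$.

\begin{lemma}\label{lem:square}
If a non-zero square is a rational combination of the products of a system of pairs, then some pair is pure.
\end{lemma}

\begin{proof}
Write $z^2=\sum\nu_if_i$, and let $F$ be a top. If $|F|\ge2$, restriction to exotic planes gives $\nu_i=0$ for all $i\in F$. If $F=\{i\}$, write $f_i=Y^2-\gamma^2$, where $\gamma$ vanishes on the face on $F$. When $\nu_i\ne0$, the form $z^2$ has rank one only if $\nu_i\gamma^2=\sum_{j\ne i}\nu_jf_j$. So in all cases either $\D_i$ is pure, or a non-zero square is a combination of the products outside $F$. We conclude by induction.
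\end{proof}

Consider an irreducible system of pairs of rank at least two. We call a split form $\sum\lambda_if_i$ \emph{wild} if $\lambda_i\lambda_j\ne0$ for some exotic plane on $\{i,j\}$, and \emph{tame} otherwise. Its \emph{support} is the set of $i$ with $\lambda_i\ne0$.

\begin{lemma}\label{lem:tame}
Let $h$ be tame. Its support $T$ can be numbered $1,\dots,s$ so that
\[
f_i=\pm\kappa_i(W_{i-1}^2-W_i^2),\qquad h=\mu(W_0^2-W_s^2),
\]
where $W_0,\dots,W_s$ are independent linear forms and $\kappa_i\in\{1,\frac14\}$.
\end{lemma}

\begin{proof}
Let $L_T$ be the saturated sublattice of $L$ spanned by the pairs in $T$. A \emph{point} of $T$ is a primitive element of $L_T^*$ killed by a transversal of $T$. We prove the lemma by induction on $s$, together with the statement that the points are the vectors whose coordinates $W_0,\dots,W_s$ are all $\pm1$.

Note that when $L_T$ has rank $s+1$, every face on $T$ maps isomorphically onto the kernel in $L_T^*$ of a primitive $W\in L_T$. This $W$ completes every transversal of $T$ to a basis of $L_T$, so it is $\pm1$ at all points.

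If $s=1$, the pair $\{D,D'\}$ satisfies $D+D'=nW$ for a suitable choice of signs, where $n\in\{1,2\}$ is its index. Take $W_0=W$ and $W_1=(D-D')/n$.

Let $s\ge2$. A face on $T$ has no exotic plane, so it has a top $\{j\}$ of rank one, with face $\Z c$. Put $T'=T\setminus\{j\}$, and write $\D_j=\{Y+\gamma,Y-\gamma\}$ with $Y(c)=1$ and $\gamma(c)=0$. The form $h-\lambda_jY^2$ is $c$-invariant, so $h=\lambda_j(Y^2-\beta^2)$ with $\beta(c)=0$. Hence $h-\lambda_jf_j=\lambda_j(\gamma^2-\beta^2)$ is tame, with support $T'$. By induction we may write
\[
\gamma+\beta=a(W_0\pm W_{s-1}),\qquad \gamma-\beta=b(W_0\mp W_{s-1}),\qquad ab\ne0 .
\]
So $\gamma$ takes the values $\pm a,\pm b$ at the points of $T'$. Moreover $L_T=L_{T'}\oplus\Z(Y+\gamma)$, and the points of $T$ lie over those of $T'$, with $Y=\pm\gamma$.

By Lemma~\ref{lem:path}(1), at some vertex there is an arrow from $j$ to $T'$. The form $W$ of the face on $T$ at this vertex has $q=W(c)\ne0$. Otherwise $c_j$ and $\pm c$ would have the same image in $L_T^*$, and there would be no such arrow. Write $W=qY+\ell$ with $\ell\in L_{T'}\otimes\Q$. At every point of $T'$ we have $|\ell+q\gamma|=|\ell-q\gamma|=1$ and $\gamma\ne0$. Hence $\ell=0$ and $|qa|=|qb|=1$. After reversing the numbering of $T'$ if necessary, $q\gamma=\pm W_{s-1}$ and $q\beta=\pm W_0$. Put $W_s=qY$. The integral form $Y+\gamma$ takes the value $2/q$ at a point, so $|q|\le2$. This completes the induction.
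\end{proof}

\begin{lemma}\label{lem:wild}
Suppose that the rank is at least three and that a wild form exists. Then every wild form has all its coefficients non-zero. Moreover $L\otimes\Z[\frac12]$ has a basis $W_0,\dots,W_r,V_1,\dots,V_{s-1}$, with $r\ge2$ and $s\ge1$, such that the products are, up to signs and powers of two,
\[
W_{p-1}^2-W_p^2\quad(1\le p\le r),\qquad V_{q-1}^2-V_q^2\quad(1\le q\le s),
\]
where $V_0=W_0+W_r$ and $V_s=W_0-W_r$.
\end{lemma}

\begin{proof}
Let $h$ be wild with support $T$. Write $i\sim j$ if some plane on $\{i,j\}$ is exotic.

{\it Step 1.} If $i,j\in T$ and $i\sim j$, then every plane on $\{i,j\}$ is exotic. It suffices to compare the two such planes in a face on $\{i,j,l\}$, one of them being exotic. If this face is irreducible, apply Lemma~\ref{lem:three}. If not, then $\{i,j\}$ or $\{l\}$ is closed in it, and the two planes carry isomorphic systems.

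{\it Step 2.} Let $C$ be a component of the graph $(T,\sim)$ with $|C|\ge2$. By Step 1 the faces on $C$ are irreducible. Suppose that some pair is not in $C$. By Lemma~\ref{lem:path}(2) there is an irreducible face on some $C\cup\{l\}$, and in it an exotic plane on $\{j,l\}$ with $j\in C$. Choose $i\in C$ with $i\sim j$. A face on $\{i,j,l\}$ containing this plane is irreducible, so $l\in T$ by Lemma~\ref{lem:three}. Then $l\in C$, a contradiction. Thus $T$ contains all pairs, and the graph is connected.

{\it Step 3.} At a vertex write $\D_i=\{x_i,\sum_ja_{ij}x_j\}$ with $a_{ii}=1$. Then $a_{ij}a_{ji}$ is $2$ if $i\sim j$, and $0$ otherwise. Replacing $x_l$ by the other element of $\D_l$ changes $a_{ij}$ to $\pm(a_{ij}-a_{il}a_{lj})$ for $i,j\ne l$, and changes $a_{il}$ and $a_{lj}$ only by signs. By Step 1 it preserves the principal minor on $\{i,j\}$. Hence the principal minor on $\{i,j,l\}$ is the product of its three principal minors of size two. This is $(-1)^e$, where $e$ is the number of edges in $\{i,j,l\}$. So the cyclic products $\pi=a_{ij}a_{jl}a_{li}$ and $\pi'=a_{ji}a_{il}a_{lj}$ satisfy
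\[
1-2e+\pi+\pi'=(-1)^e .
\]
For $e=3$ we also have $\pi\pi'=8$, which is impossible. For $e\le2$ we have $\pi\pi'=0$. If $e\le1$, this gives $\pi=\pi'=0$. If $i\sim l\sim j$, then exactly one of $a_{ij},a_{ji}$ is non-zero. If it is $a_{ij}$, then
\begin{equation}\label{eq:chord}
a_{ij}=a_{il}a_{lj},
\end{equation}
and changing $x_l$ makes $a_{ji}$ the non-zero one.

{\it Step 4.} There is no induced path $1\sim2\sim3\sim4$. Otherwise, by changing $x_2$ and $x_3$, we can arrange that $a_{31}a_{24}\ne0$. The triples $\{1,2,4\}$ and $\{1,3,4\}$ then give $a_{41}=a_{14}=0$. Rescale the variables so that $a_{12}=a_{23}=a_{34}=1$, and put $z=2x_1+x_2$ and $y=x_3+x_4$. On the face on $\{1,2,3,4\}$ we get
\[
h=\alpha(z^2-x_2^2)+\beta x_2(z+y)+\gamma x_3(2z+y)+\delta(y^2-x_3^2)
\]
with non-zero coefficients. As $h$ has rank two, completing the squares gives
\[
\alpha z^2+\delta y^2+\frac{\beta^2}{4\alpha}(z+y)^2+\frac{\gamma^2}{4\delta}(2z+y)^2=0 .
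\]
This forces $\alpha=-2\delta$. Then $h$ restricts to $\delta(2x_2^2-x_3^2)$ on $y=z=0$, which is not split.

{\it Step 5.} A connected graph with no triangle and no induced path on four vertices is complete bipartite. Let the sides be $A$ and $B$, of sizes $r\ge2$ and $s$. By \eqref{eq:chord}, for $i,j\in A$ the ratio $a_{il}/a_{jl}$ is independent of $l\in B$. After rescaling the variables by signs and powers of two, we may therefore assume that $a_{il}=1$ and $a_{li}=2$ for all $i\in A$ and $l\in B$. The non-zero off-diagonal entries within a side then equal $2$. They form a tournament without directed triangles, by Step 3. Number each side so that these entries are the $a_{ij}$ with $i<j$. The required forms are
\[
W_p=\sum_{l\in B}x_l+2\sum_{i\in A,\ i>p}x_i,\qquad V_q=2\sum_{i\in A}x_i+2\sum_{l\in B,\ l>q}x_l. \qedhere
\]
\end{proof}

In the next proposition the systems may also contain larger packets.

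\begin{proposition}\label{prop:pairs}
Let $X$ and $X'$ be systems in $L$ which agree outside families of pairs $\cP\subset X$ and $\cP'\subset X'$. If the products in $\cP$ and in $\cP'$ span the same subgroup of $S$, then $X$ and $X'$ are connected by exchanges.
\end{proposition}

\begin{proof}
We use induction on $|\cP|$, and then on the number of pairs in $\cP'\setminus\cP$. Write $f'_a=\sum\lambda_{ai}f_i$. Fix a face $\Psi$ on $\cP$; it is also a face of $X'$ on $\cP'$. Let $F$ be a top of the system $\cP$ on $\Psi$, with face $\Lambda$. Let $R$ be the set of $a\in\cP'$ with $f'_a|_\Lambda\ne0$. The products in $\cP\setminus F$ and $\cP'\setminus R$ are $\Lambda$-invariant. If $F$ and $R$ consist of the same pairs, we remove them from $\cP$ and $\cP'$ and conclude by induction.

\smallskip
{\it Case 1.} The case where $|F|=1$. Let $\Lambda=\Z c$, and let $f=Y^2-\gamma^2$ be the product in $F$, where $Y(c)=1$, $\gamma(c)=0$ and $2Y\in L$. For $a\in R$ we have $f'_a=\lambda_a(Y^2-\beta_a^2)$ with $\beta_a(c)=0$.

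Suppose that some $\lambda_a$ is $\pm1$. Exchange $f$ for $f'_a$ in $X$. In $X'$, exchange each other $f'_b$, $b\in R$, for the split form $\lambda_b(\beta_a^2-\beta_b^2)$. Then $F=R$ and we are done. So it suffices to make some $\lambda_a$ equal to $\pm1$ by exchanges in $\cP'$.

Write the pair $a$ as $\{p_a(Y+\beta_a),q_a(Y-\beta_a)\}$. On any face $\Phi$ of $X'$ on $R$, the forms $Y$ and $\beta_a$ satisfy exactly one linear relation $nY+\sum n_a\beta_a=0$. The transversal given by signs $\varepsilon_a$ has determinant $\pm1$, so
\[
\Bigl|\prod_{\varepsilon_a=1}p_a\prod_{\varepsilon_a=-1}q_a\cdot\Bigl(n-\sum\varepsilon_an_a\Bigr)\Bigr|
\]
is independent of $\varepsilon$. There is a $\Phi$ containing $c$, and for it $n=0$. Comparing $\varepsilon$ with $-\varepsilon$ gives $|p_a|=|q_a|$ for all $a$, so $\lambda_a=\pm p_a^2$. It follows that for every $\Phi$ the number $|n-\sum\varepsilon_an_a|$ is independent of $\varepsilon$. Thus exactly one of the forms $Y,\beta_a$ vanishes on $\Phi$, and the others form a rational basis. If $\beta_a$ vanishes, then $p_aY$ is primitive on $\Phi$, so $|p_a|\le2$.

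Assume that no $|p_a|$ is $1$, and write $f=\sum\mu_af'_a$. Then $\sum_R\mu_a\lambda_a=1$, and
\[
\gamma^2=\sum_{a\in R}\mu_a\lambda_a\beta_a^2\quad\text{on every }\Phi .
\]
Take a $\Phi$ containing $c$, and give the label $0$ to the $a$ with $\beta_a|_\Phi=0$. Then $|p_0|=2$. At most one other $\mu_a$, $a\in R$, is non-zero, since $\gamma^2$ has rank at most one. So there is exactly one, with label $1$, say. Moreover $|p_1|$ is odd and at least $3$, and $\mu_0\ne0$. Now on every $\Phi$ one of $\beta_0,\beta_1$ must vanish, and it cannot be $\beta_1$. So $\beta_0$ vanishes on every face on $R$.

Fix a vertex of $X'$, and let $N$ be the set of packets which cannot be reached from $R$. It is closed, and by Lemma~\ref{lem:path}(1) $\beta_0$ lies in its span. On a face on $N\cup\{0,1\}$, the forms $Y$ and $\beta_1$ are independent modulo this span, and
\[
\gamma^2=\mu_1\lambda_1\beta_1^2+\Bigl(\mu_0\lambda_0\beta_0^2-\sum_{b\in N\cap\cP'}\mu_bf'_b\Bigr).
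\]
By considering the rank, the bracket vanishes on this face. It is a form in the span of $N$, so it vanishes identically. We have $2\beta_0\in L$, and $f'_b(c_{b'})=\pm\delta_{bb'}$. Hence $(2\beta_0)^2$ is an integral combination of the $f'_b$ with $b\notin R$. So we can exchange $f'_0$ for $4Y^2$. As $4$ divides $p_1^2-1$, we can then exchange $f'_1$ for $Y^2-p_1^2\beta_1^2$. This form has value $1$ at $c$, as required.

\smallskip
From now on let $|F|\ge2$. By Lemma~\ref{lem:square}, each $f'_a|_\Lambda$, $a\in R$, has rank two. If $h$ is split and $h|_\Lambda$ has rank two, then its two factors are independent on $\Lambda$. This has two consequences.
\begin{enumerate}
\item[(a)] If $v\in\Lambda\otimes\Q$ is in the kernel of $h|_\Lambda$, then the derivative $\partial_vh$ vanishes identically.
\item[(b)] If $g\ne0$ is $\Lambda$-invariant, then $h+g$ is not split.
\end{enumerate}
Note that $\partial_vf'_a=\sum_{i\in F}\lambda_{ai}\partial_vf_i$ for $v\in\Lambda$.

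\smallskip
{\it Case 2.} The case where $f'_a|_\Lambda$ is tame for all $a\in R$. We may assume that some $a\in R$ is not in $\cP$, since otherwise $R=F$. Apply Lemma~\ref{lem:tame} to $f'_a|_\Lambda$. On all of $L^*$ we have $f_i=\pm\kappa_i(A_i^2-B_i^2)$, where $A_i$ and $B_i$ extend $W_{i-1}$ and $W_i$. Applying (a) to a vector dual to $W_i$ gives $B_i=A_{i+1}$ for $0<i<s$. So $\sum_F\lambda_{ai}f_i=\mu(A_1^2-B_s^2)$, and by (b) this is $f'_a$. Hence row $a$ of $(\lambda_{ai})$ is proportional to a vector with entries $0,\pm1,\pm4$.

Delete the rows and columns of the pairs common to $\cP$ and $\cP'$. The remaining matrix is unimodular, so one of the remaining entries of row $a$ is $\pm1$. The corresponding exchange in $X$ makes $\cP'\setminus\cP$ smaller.

\smallskip
{\it Case 3.} The case where some $f'_a|_\Lambda$ is wild. We shall either reduce to Case 1 or reach a contradiction. Let $\Phi\subset\Psi$ be a face of $X'$ on $R$; it contains $\Lambda$. No pair is pure on $\Phi$. By Lemma~\ref{lem:square}, no combination of the products restricts to a non-zero square on $\Phi$.

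If $|R|>|F|$, some product $g$ in $\cP\setminus F$ is non-zero on $\Phi$. When $|R|=|F|+1$, the $\Lambda$-invariant form $g|_\Phi$ is a multiple of a square. So
\begin{equation}\label{eq:gap}
|R|=|F|\quad\text{or}\quad|R|\ge|F|+2 .
\end{equation}
Also, by (b), no two of the forms $f'_a|_\Lambda$, $a\in R$, are proportional.

Suppose first that $|F|=2$. A wild form $\alpha(u^2-v^2)+\beta uv$ has discriminant $\beta^2+4\alpha^2\ge5$. If $|R|=2$, then $R$ is exotic on $\Lambda$ and its products have discriminants $1$ and $4$. So $|R|\ge4$. The span of the pair $a$ is $\{\partial_vf'_a\mid v\in\Lambda\otimes\Q\}$. Hence the span of any two pairs of $R$ contains all $\partial_vf_i$ with $i\in F$, and therefore all pairs of $R$. So $|R|=4$, any two pairs span a space of dimension four on $\Phi$, and the system on $\Phi$ is irreducible. The split form $g|_\Phi$ vanishes on $\Lambda$, so its support has at least two elements. By Lemma~\ref{lem:tame} or \ref{lem:wild}, some two pairs span a space of dimension three on $\Phi$. This is a contradiction.

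Now let $|F|\ge3$, and use the coordinates of Lemma~\ref{lem:wild} on $\Lambda$. Call $W_p$ for $0<p<r$, and $V_q$ for $0<q<s$, \emph{interior}. An interior form occurs in two products, and each of them gives it an extension to $L^*$.

Suppose that the two extensions of some interior form agree. Then the two products are $A^2-B^2$ and $B^2-C^2$, up to signs and powers of two. One of them can be exchanged for a multiple of $A^2-C^2$. After this only one pair of $\cP$ is non-zero on the vector dual to the interior form, and we are in Case 1.

So assume that the two extensions always differ. By (a), if one of the two products occurs in $f'_a$, then the square of the interior form occurs in $f'_a|_\Lambda$. A wild form is therefore a combination, with non-zero coefficients, of the squares of all interior forms, plus a form $\phi(W_0,W_r)$. It has rank two. So there are at most two interior forms, and if there are two then $\phi=0$. For $(r,s)=(3,1)$, the condition $\phi=0$ forces the coefficient of $V_0^2-V_1^2$ to vanish. For $(r,s)=(2,2)$, it forces the form to be a multiple of $2W_1^2-V_1^2$. Both are impossible, so $(r,s)=(2,1)$.

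Up to signs and powers of two, the products in $F$ are now
\[
f_1=(W_0+e_0)^2-W_1^2,\quad f_2=(W_2+e_2)^2-(W_1+\sigma)^2,\quad f_3=W_0W_2 .
\]
Here the $W_p$ have been extended to $L^*$, and $e_0,e_2,\sigma$ vanish on $\Lambda$. A tame form with support $\{1,2\}$ would not involve $W_1^2$. So by (b) each tame $f'_a$, $a\in R$, is a multiple of one $f_i$. Each wild one is proportional on $\Lambda$ to
\[
h=x^2f_1+y^2f_2+2xyf_3,\qquad h|_\Lambda=(xW_0+yW_2)^2-z^2W_1^2,
\]
where $x,y,z$ are non-zero coprime integers with $x^2+y^2=z^2$.

Suppose that $|R|=3$, so that $\Phi=\Lambda$. The factors of $h|_\Lambda$ are congruent modulo an odd prime dividing $z$. So a wild pair has index greater than two, and lies on no exotic plane of $\Phi$. A bottom of the system on $\Phi$ has at least two pairs, so it consists of two of $f_1,f_2,f_3$. But any two of these span a space of dimension three, a contradiction.

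By \eqref{eq:gap} we have $|R|\ge5$, so two different ratios $x:y$ occur. Applying (a) to the vector with $(W_0,W_1,W_2)=(y,0,-x)$ gives $xe_0=ye_2$. Hence $e_0=e_2=0$, and
\[
h=(xW_0+yW_2)^2-z^2\Bigl(W_1+\frac{y^2}{z^2}\sigma\Bigr)^2-\frac{x^2y^2}{z^2}\sigma^2 .
\]
By (b), the wild product is proportional to the first two terms. So $\sigma^2$ is a rational combination of the products, and $\sigma$ vanishes on $\Phi$. Then on $\Phi$ all pairs of $R$ lie in the span of $W_0,W_1,W_2$. This contradicts $|R|\ge5$ and completes the proof.
\end{proof}

\section{Invariance of Pontrjagin classes}

We can now drop all restrictions on the sizes of the packets.

\begin{theorem}\label{thm:exchange}
Any two systems in $L$ with the same ideal are connected by a finite sequence of exchanges.
\end{theorem}

\begin{proof}
Let $I=I(X)=I(X')$. The products of either system are minimal generators of $I$, so $X$ and $X'$ have the same number of packets of each size. Let $X^{(k)}$ consist of the packets of $X'$ of size less than $k$ and the packets of $X$ of size at least $k$. Its products generate $I$, so it is a system by Lemma~\ref{lem:system}. We have $X^{(2)}=X$, and $X^{(k)}=X'$ for large $k$. It remains to connect $X^{(k)}$ with $X^{(k+1)}$. For $k=2$ this is Proposition~\ref{prop:pairs}.

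For $k\ge3$, consider two systems with ideal $I$ which differ only in packets of size $k$. Let $J$ be the ideal generated by the products of their common packets. The remaining products $f_i$ and $f'_a$ are two bases of the degree $k$ part of $I/J$. Write $f'_a\equiv\sum\lambda_{ai}f_i$ modulo $J$. Restrict to the face defined by a transversal of the common packets, on which $J$ vanishes. By Proposition~\ref{prop:big}, some $\lambda_{ai}$ is $\pm1$. Exchanging $f_i$ for $f'_a$ increases the number of common packets, and we conclude by induction.
\end{proof}

\begin{theorem}\label{thm:pont}
Let $M$ be a quasitoric manifold over a product of simplices, and let $M'$ be any quasitoric manifold. Every ring isomorphism $\varphi\colon H^*(M')\to H^*(M)$ satisfies $\varphi(p(M'))=p(M)$.
\end{theorem}

\begin{proof}
By \cite[Theorem 5.3]{CPaS}, the orbit polytope of $M'$ is combinatorially the same product of simplices. Identify $H^2(M')$ with $L=H^2(M)$ by $\varphi$. By \eqref{eq:ring}, the two manifolds give two systems in $L$ with the same ideal. Apply Theorem~\ref{thm:exchange} and Lemma~\ref{lem:pont}.
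\end{proof}

In one situation no exchange is possible, and the ring determines the action.

\begin{corollary}
Let $X$ be an irreducible system of rank $m\ge2$ such that $M(X)$ lies over $(\Delta^d)^m$, where $d\ge2$. Every isomorphism from $H^*(M(X))$ to the cohomology ring of a quasitoric manifold is induced by a weakly equivariant diffeomorphism.
\end{corollary}

\begin{proof}
As above we obtain a second system $X'$ with the same ideal, and $X'=X$ by Proposition~\ref{prop:big}. Changes of order and sign are realized by permuting and conjugating the coordinates of the spheres.
\end{proof}

\section{Diffeomorphism types}

Let $A$ be a graded ring. An \emph{$A$-manifold} is a quasitoric manifold $M$ over a product of simplices, together with an isomorphism $A\cong H^*(M)$. Maps between $A$-manifolds are required to respect these isomorphisms. Our last result is the following.

\begin{theorem}\label{thm:bound}
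For each $n$ there is a number $N(n)$ such that, for every $A$, there are at most $N(n)$ $A$-manifolds of dimension $2n$ up to diffeomorphism. In particular, at most $N(n)$ diffeomorphism types of dimension $2n$ over products of simplices share a cohomology ring. For each of them, the automorphisms of this ring induced by diffeomorphisms form a subgroup of index at most $N(n)$.
\end{theorem}

\begin{proof}
For $n\le2$ the manifolds are $\C P^1$, $\C P^2$, $S^2\times S^2$, $\C P^2\#\C P^2$ and $\C P^2\#\overline{\C P}{}^2$, and their cohomology rings have finite automorphism groups. Let $n\ge3$. Below, ``bounded'' means bounded in terms of $n$.

We first count homotopy types. Write $A=S/I$, and fix minimal generators $g_i$ of $I$, of degrees $k_i$. Let $E$ be the homotopy fibre of
\[
(g_1,\dots,g_m)\colon BK\to\prod K(\Z,2k_i).
\]
An $A$-manifold $M=Z/K$ has a map to $BK$ with homotopy fibre $Z=\prod S^{2k_i-1}$, and this map lifts to $E$. The classes of the spheres transgress to the products $f_i$, while the fundamental classes of the fibre of $E\to BK$ transgress to the $g_i$. Both families are bases of $I/S_+I$. Hence $\pi_j(M)\to\pi_j(E)$ is onto, and its kernel is the torsion subgroup $T_j$ of $\pi_j(Z)$.

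Since $E$ is simply connected, the Moore--Postnikov tower of $M\to E$ consists of principal fibrations $E_j\to E_{j-1}$, classified by elements of $H^{j+1}(E_{j-1};T_j)$. For $j\le2n+1$ the groups $T_j$ have bounded order. The space $E_{j-1}$ is built from a bounded number of Eilenberg--Mac\,Lane spaces taken from a finite list depending on $n$. By the Serre spectral sequence, $H^{j+1}(E_{j-1};T_j)$ has bounded order. So there is a bounded number of possibilities for $E_{2n+1}$ over $BK$.

If $M$ and $M'$ have the same $E_{2n+1}$, then $M\to E_{2n+1}$ lifts to $M'$, because $\dim M=2n$. The lift is a map of $A$-manifolds, so it is a homotopy equivalence. Thus the number of homotopy types of $A$-manifolds is bounded.

Next fix an $A$-manifold $M_0$. A homotopy equivalence of $A$-manifolds $M\to M_0$ defines an element of the smooth structure set of $M_0$. Since $M_0$ is simply connected and $L_{2n+1}(\Z)=0$, the surgery exact sequence \cite{Wa} embeds this set in $[M_0,G/O]$. By Theorem~\ref{thm:pont} the equivalence preserves Pontrjagin classes. As $G/O\to BO$ is a rational equivalence, its normal invariant is a torsion element.

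It remains to bound the torsion subgroup of $[M_0,G/O]$. In the Atiyah--Hirzebruch spectral sequence, this group is filtered by subquotients of the groups $H^{2j}(M_0;\pi_{2j}(G/O))$. The incoming differentials start from finite groups, because $M_0$ has only even cohomology and the odd homotopy groups of $G/O$ are finite. So the torsion subgroup has order at most the product of the orders of the torsion subgroups of the $H^{2j}(M_0;\pi_{2j}(G/O))$. This is bounded, since $H^*(M_0)$ is free of rank $\prod k_i\le2^n$. The theorem follows.
\end{proof}

\end{document}
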